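# A short proof of well-posedness and stability for shallow water drops with constant contact angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Peschka proved local well-posedness, and exponential stability of the equilibrium drop, for the one-dimensional viscous shallow water equations with surface tension and moving contact lines. We derive both results from one linear estimate and one contraction argument. In a logarithmic coordinate the nonlinearity is a power series on $H^2(\mathbb R)$, so the nonlinear energy estimates reduce to the chain rule. The proof also removes the concavity assumption from the local theorem.

## 1. The theorem

Consider
$$h_t+(hu)_x=0,\qquad (hu)_t+(hu^2)_x+(h^2)_x-2hh_{xxx}=2(hu_x)_x$$
on an interval moving with the fluid. At its ends, $h$ vanishes with constant slope.

Let $I=(-1,1)$. Fix a reference height $\rho\in C^3(\bar I)$ comparable to $1-|\xi|$, so that $\rho'(\pm1)\neq0$. In Lagrangian coordinates $x=\eta(\xi,t)$ we have $h=\rho/\eta_\xi$ and $\partial_x=\eta_\xi^{-1}\partial_\xi$. The problem studied in [1] is
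$$\eta_t=u,\qquad \rho u_t+\big(h^2+h_x^2-2hh_{xx}-2hu_x\big)_\xi=0,\qquad \eta_\xi=1,\ u_\xi=0\ \text{ at }\xi=\pm1. \tag{1}$$
The equilibrium drop is $h_s(\xi)=(\cosh1-\cosh\xi)/\sinh1$.

Primes denote $\partial_\xi$, and $\|\cdot\|$ is the norm of $L^2(I)$. Put
$$p=\eta'-1,\qquad H=L^2(I,\rho\,d\xi),\qquad V=\{v:\ v,\rho v'\in L^2\},\qquad \bar v=\frac{\int\rho v}{\int\rho}.$$
We write $\langle\cdot,\cdot\rangle$ for the inner product of $H$, and $\|v\|_V^2=\|v\|^2+\|\rho v'\|^2$. The energies are
$$E_1=\sum_{k=0}^2\big(\|\partial_t^ku\|_H^2+\|\partial_t^kp\|_V^2\big),$$
$$E_2=\|p''\|_H^2+\|\rho p'''\|_H^2+\sum_{k=0}^1\big(\|\rho^{-1}\partial_t^kp\|^2+\|\partial_t^kp'\|^2+\|\rho\,\partial_t^kp''\|^2\big).$$

A pair $(\eta,u)\in C^1(\bar I)^2$ is *admissible* if $\eta'>0$, the boundary conditions in (1) hold, and $E_1<\infty$. As in [1], its time derivatives are computed from (1) and the time derivative of (1). They make sense as distributions on $I$, because $H^1_{\rm loc}$ is an algebra acting on $H^{-1}_{\rm loc}$.

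A *strong solution* is a solution with $\eta'>0$ in the class of [1]:
$$\begin{gathered}\eta,\eta'\in C^1_tL^2,\qquad \eta'',\ \rho\eta''',\ \rho^{1/2}u_t\in C_tL^2,\\ \rho^{3/2}\eta'''',\ u_t',\ u'',\ \rho^{1/2}u_{tt},\ \rho u'''\in L^\infty_tL^2.\end{gathered}\tag{2}$$

**Theorem.**

**(i)** *For any $\rho$ as above and any admissible datum $(\eta_0,u_0)$ with $\eta_0=\xi$, problem (1) has a unique strong solution on some interval $[0,T]$, and $E_1+E_2\le C$ there. The constants $T>0$ and $C$ depend only on $\|\rho\|_{C^3}$, $\inf\rho/(1-|\xi|)$ and $E_1(0)$.*

**(ii)** *Let $\rho=h_s$. There are $\varepsilon,\kappa,C>0$ such that every admissible datum with $E_1(0)\le\varepsilon$ has a unique strong solution on $[0,\infty)$. If $\bar u_0=0$, then*
$$E_1(t)+E_2(t)\le Ce^{-2\kappa t}E_1(0)\qquad\text{for all }t\ge0.$$
*In general this bound holds for the Galilean transform $(\eta-t\bar u_0,\,u-\bar u_0)$.*

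### Previous results

The theorem is due to Li, Liu and Peschka [1], with stronger hypotheses in (i). Theirs is the only earlier proof I know. Their main Theorem 1 is made precise in their Theorems 2 and 3, which compare with ours as follows.

Theorem 3 of [1] is (i) for concave $\rho=h_0\in H^4$ and $u_0\in H^3$ with $u_0'\in H_0^1$. It uses the functional
$$\Phi=\sum_{k\le2}\Big(\|\partial_t^ku\|_H^2+\|\rho\,\partial_t^k\eta''\|^2+\int(\rho^2+c)|\partial_t^k\eta'|^2\Big)+\sum_{k\le1}\|\rho\,\partial_t^k\eta'''\|^2+\|\rho^{3/2}\eta''''\|^2,$$
where $c=\rho'^2-2\rho\rho''$. For concave $\rho$ we have $\rho^2+c>0$ on $\bar I$, so $E_1\lesssim1+\Phi\lesssim1+E_1+E_2$. Thus their data, which have $\Phi(0)<\infty$, are admissible, and (i) bounds $\sup_t\Phi$. Any such bound necessarily depends on $\Phi(0)$.

Theorem 2 of [1] is (ii). Their $\mathcal E_{\rm NL,1}$ equals $E_1$, and their $\mathcal E_{\rm NL,2}$ is at most $CE_2$. We have made two conventions of [1] explicit.

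- In [1, §5.1] the momentum and centre of mass are normalized to zero. The momentum condition is needed for decay, as the solution $\eta=\xi+t\bar u_0$ shows.
- Smallness is expressed there by a quantity $\mathfrak E_0$, which is a quadratic form equivalent to $E_1(0)$ plus a cubic error term. We read this as the small-perturbation hypothesis announced in their Theorem 1. Their proof [1, §7.2] uses $\mathfrak E_0$ only when $\mathcal E_{\rm NL,1}+\mathcal E_{\rm NL,2}$ is small, including at $t=0$, and then $\mathfrak E_0\simeq E_1(0)$. We assume only that $E_1(0)$ is small.

### What is new

The proof in [1] estimates the twice differentiated quasilinear equation term by term in weighted $L^2$, $L^4$ and $L^\infty$ norms. It treats small and general data separately, and leaves existence to a nonlinear Galerkin scheme that is not written out. We replace this by three observations.

1. For the integrated linear equation, a single multiplier gives both exponential decay and an estimate with no loss of derivatives (§3).
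2. The substitution $w=\frac23(1-\eta_\xi^{-3/2})$ makes the stress equation semilinear. Spatial regularity then follows from a second-order ODE (§4).
3. The nonlinearity is a power series on a Banach algebra, so one contraction constructs both the local and the global solution (§5).

We use no lemma from [1]. The only tools are basic Hilbert and Sobolev space theory and the classical Hardy inequality.

The techniques have precedents. Maximal regularity has been used for Korteweg fluids without vacuum [2] and for thin films [3, 4], where logarithmic coordinates are also customary. Our multiplier is in the spirit of structural damping [5] and the Bresch–Desjardins entropy [6]. Normalizing the capillarity by a change of unknown is familiar for Korteweg models [7]. Lemma 1 uses Agmon's weighted identity. Bounding in a high norm while contracting in a low norm is the standard device of Kato and Majda.

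## 2. Spaces and operators

Unless stated otherwise, implicit constants depend only on $\|\rho\|_{C^3}$ and $\inf\rho/(1-|\xi|)$. For $\gamma\in\{\frac12,1\}$ define
$$\|v\|_{X_\gamma}^2=\sum_{j=0}^2\|\rho^{j-\gamma}\partial_\xi^jv\|^2,\qquad X=X_{1/2}.$$
The coordinate $s(\xi)=\int_0^\xi\rho^{-1}$ maps $I$ onto $\mathbb R$, and $\partial_s=\rho\,\partial_\xi$. Since $\partial_s\rho=\rho'\rho$, we have, with equivalent norms,
$$H=\rho^{-1}L^2(\mathbb R_s),\qquad V=\rho^{-1/2}H^1(\mathbb R_s),\qquad X=H^2(\mathbb R_s),\qquad X_1=\rho^{1/2}X. \tag{3}$$
Hence $X$ is a Banach algebra of continuous functions vanishing at $\xi=\pm1$. For $v\in X$ and smooth $\phi$, multiplication by $\phi(v)$ is bounded on $X$ and on $X_1$, with norm controlled by $\|v\|_X$. Also, $C_c^\infty(I)$ is dense in $V$, and
$$\|\rho^{1/2}v\|_\infty\lesssim\|v\|_V. \tag{4}$$

Put $c=\rho'^2-2\rho\rho''$ and $m=2c+\rho^2$. For $\rho=h_s$, both are positive on $\bar I$ by strict concavity.

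**Lemma 1.** *There is $\delta_0>0$ with the following property. If $\|a-m\|_\infty\le\delta_0$, $v\in V$ and $-(\rho^2v')'+av=F$ on $I$, then*
$$\|v\|_{X_\gamma}\lesssim\|\rho^{-\gamma}F\|+\|v\|\qquad(\gamma=\tfrac12,1).$$

*Proof.* Test with $\phi^2v$, where $\phi=(\rho+\nu)^{-\gamma}$ and $\nu>0$. This gives
$$\|\rho(\phi v)'\|^2+\int\big(a-(\rho\phi'/\phi)^2\big)(\phi v)^2=\int\phi F\cdot\phi v.$$
We have $|\rho\phi'/\phi|\le|\rho'|$ and $m=2\rho'^2+O(\rho)$. So for small $\delta_0$ the coefficient of $(\phi v)^2$ has a positive lower bound near $\pm1$. Away from $\pm1$, $\phi$ is bounded uniformly in $\nu$. Therefore
$$\|\phi v\|+\|\rho\phi v'\|\lesssim\|\rho^{-\gamma}F\|+\|v\|.$$
Let $\nu\to0$, and read off $\rho^2v''$ from the equation. ∎

Fix $\Lambda\ge0$ with $m+\Lambda\rho>0$ on $\bar I$, taking $\Lambda=0$ when $\rho=h_s$. The form $\int\rho^2v'^2+(m+\Lambda\rho)v^2$ is equivalent to $\|v\|_V^2$. It defines a positive self-adjoint operator in $H$,
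$$Kv=\rho^{-1}\big(-(\rho^2v')'+mv\big)+\Lambda v.$$
By Lemma 1 its domain is $X$, and $\|Kv\|_H\simeq\|v\|_X$. The embedding $V\subset H$ is compact, by Rellich's theorem and the bound $\int_{\rho<\nu}\rho v^2\le\nu\|v\|^2$. So $K$ has an orthonormal basis of eigenfunctions.

For $r\in H$, let $Jr$ be the primitive of $r$ with $\overline{Jr}=0$. Since $|\int_0^\xi r|^2\le|s(\xi)|\,\|r\|_H^2$ and $s\in L^1(I)$, we have $\|Jr\|\lesssim\|r\|_H$. The adjoint of $J$ in $H$ is
$$J^*v=-\frac1\rho\int_{-1}^\xi\rho\,(v-\bar v).$$
Its kernel consists of the constants. Set $M=\frac12J^*J$.

**Lemma 2.** $\ \|J^*v\|_\infty\lesssim\|v\|_H$, $\ \|Mr\|_V\lesssim\|Jr\|_H$, *and* $\ \|Mr\|_X\lesssim\|r\|_H$.

*Proof.* Assume $\bar v=0$ and let $\psi=J^*v$. Cauchy–Schwarz from the nearer endpoint gives $|\psi|\lesssim\|v\|_H$ and $|\psi|\lesssim\rho^{1/2}\|v\|$. Moreover,
$$\psi_s=-\rho'\psi-\rho v,\qquad \psi_{ss}=-\rho\rho''\psi-\rho'\psi_s-\rho\rho'v-\rho^2v'.$$
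Hence $\|\psi\|_V\lesssim\|v\|_H$ and $\|\psi\|_X\lesssim\|v\|+\|v'\|_H$. Take $v=Jr$. ∎

## 3. The linear estimate

Let $Y=X\times H$ and $0<T\le\infty$. For functions of time with values in $Z=H$ or $Z=Y$, write
$$[G]_k^2=\sum_{j=0}^k\int_0^Te^{2\kappa t}\|\partial_t^jG\|_Z^2\,dt.$$

**Lemma 3.** *There is $\kappa\in(0,1)$ such that, for $q_0\in V$, $v_0\in H$ and $H$-valued $G$ with $[G]_0<\infty$, the problem*
$$(Mq_t)_t+q_t+Kq=G,\qquad q(0)=q_0,\qquad (Mq_t)(0)=\tfrac12J^*v_0$$
*has exactly one solution with $Q=(q,q_t)\in L^2_{\rm loc}([0,T);Y)$. Uniformly in $T$,*
$$\sup_te^{\kappa t}\big(\|q\|_V+\|Jq_t\|_H\big)+[Q]_0\lesssim\|q_0\|_V+\|v_0\|_H+[G]_0. \tag{5}$$

*Proof.* First suppose that $q$ is $H^2_{\rm loc}$ in time with values in $X$. Pairing the equation with $q_t+\beta Kq$ gives
$$\frac{dL}{dt}+\|q_t\|_H^2-\beta\langle KMq_t,q_t\rangle+\beta\|Kq\|_H^2=\langle G,q_t+\beta Kq\rangle,$$
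where
$$L=\tfrac14\|Jq_t\|_H^2+\tfrac{1+\beta}2\langle Kq,q\rangle+\beta\langle Mq_t,Kq\rangle.$$
By Lemma 2, $KM$ is bounded on $H$ and $|\langle Mq_t,Kq\rangle|\lesssim\|Jq_t\|_H\|q\|_V$. Fix $\beta>0$ small. Then $L\simeq\|Jq_t\|_H^2+\|q\|_V^2\lesssim\|Q\|_Y^2$, and for small $\kappa>0$,
$$\frac{dL}{dt}+2\kappa L+\kappa\|Q\|_Y^2\le C\|G\|_H^2. \tag{6}$$
Multiplying by $e^{2\kappa t}$ and integrating gives (5).

*Existence.* Let $\Pi_n$ be the orthogonal projection onto the span $H_n$ of the first $n$ eigenfunctions of $K$. Since $J$ is injective, $\Pi_nM$ is positive definite on $H_n$. The projected equation is therefore a linear ODE. Solve it with $q_n(0)=\Pi_nq_0$, and with $J\partial_tq_n(0)$ equal to the orthogonal projection of $v_0$ onto $JH_n$. Then
$$\Pi_nM\partial_tq_n(t)=\tfrac12\Pi_nJ^*v_0+\int_0^t\big(\Pi_nG-\partial_tq_n-Kq_n\big).$$
The multiplier $\partial_tq_n+\beta Kq_n$ lies in $H_n$, so (5) holds uniformly in $n$. A weak limit solves the problem and satisfies (5).

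Both $q$ and $J^*Jq_t$ are continuous in $H$, and $J^*$ is injective on functions of mean zero. So the bounded functions $q$ and $Jq_t$ have weakly continuous representatives in $V$ and $H$ respectively, and (5) holds at every time.

*Uniqueness.* Extend the difference of two solutions by zero to $t<0$ and mollify in time. By (6), each mollification vanishes. ∎

## 4. The stress

Put $\lambda=1+p$ and $w=\frac23(1-\lambda^{-3/2})$. Then $w=p+O(p^2)$ and $\lambda'=\lambda^{5/2}w'$. From $h=\rho/\lambda$ we get
$$h_x=\rho'\lambda^{-2}-\lambda^{-1/2}\rho w',\qquad hh_{xx}=\rho\rho''\lambda^{-4}-\lambda^{-5/2}(\rho^2w''+3\rho\rho'w')+\tfrac12\lambda^{-1}\rho^2w'^2.$$
The terms in $w'^2$ cancel in $h_x^2-2hh_{xx}$. The expression in parentheses in (1) therefore equals $\rho^2+c-2\tau$, where
$$\tau=\tau(p,p_t)=-\lambda^{-5/2}(\rho^2w')'+\tfrac12\rho^2(1-\lambda^{-2})+\tfrac12c(1-\lambda^{-4})+\rho\lambda^{-2}p_t. \tag{7}$$
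Let $f=2(\rho'''-\rho')$, so that $(\rho^2+c)'=-\rho f$. Note that $f=0$ for $\rho=h_s$. The momentum equation and its time derivative become
$$2\tau'=\rho(u_t-f),\qquad 2\tau_t'=\rho u_{tt}. \tag{8}$$

Multiplying (7) by $\lambda^{5/2}$, and then differentiating in time, gives
$$-(\rho^2w')'+\Gamma(\xi,w)=F,\qquad -(\rho^2w_t')'+\Gamma_w(\xi,w)\,w_t=F_t, \tag{9}$$
where
$$F=\lambda^{5/2}\tau-\rho\lambda^{1/2}p_t,\qquad \Gamma=\tfrac12\lambda^{5/2}\big(\rho^2(1-\lambda^{-2})+c(1-\lambda^{-4})\big).$$
Here $\Gamma(\xi,0)=0$ and $\Gamma_w(\xi,0)=m$.

The next lemma concerns a single instant. We apply it both to the datum and to the solution.

**Lemma 4.** *Let $(\eta,u)$ be admissible, and let $B=E_1^{1/2}+\|f\|_H$.*

*(a) We have $\overline{u_t}=\bar f$, $\ 2\tau=-\rho J^*(u_t-f)$ and $\ 2\tau_t=-\rho J^*u_{tt}$. The first two identities hold even if $E_1<\infty$ is weakened to $p\in V$, $u_t\in H$.*

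*(b) If $\rho=h_s$ and $B$ is small, then $\|p\|_\infty\lesssim B$.*

*(c) There is $\delta_1>0$ such that $\|p\|_\infty\le\delta_1$ implies $E_2^{1/2}\le C(B)\,B$, with $C(\cdot)$ nondecreasing.*

*Proof.* (a) If $v$ is bounded and $(\rho^2v')'\in C(\bar I)$, then $(\rho^2v')'$ vanishes at $\pm1$. Otherwise, near an endpoint, $v'$ would have one sign and satisfy $|v'|\gtrsim1/\rho$, and $v$ would be unbounded.

By (8), $\tau\in C(\bar I)$. Apply the observation to $v=w$ in (9). Since $w$ and $p_t$ vanish at $\pm1$, we get $\tau(\pm1)=0$. In the same way $v=w_t$ gives $\tau_t(\pm1)=0$, because $\rho p_{tt}\to0$ at $\pm1$ by (4). Now integrate (8). By Lemma 2 we also obtain
$$|\tau|+|\tau_t|\lesssim B\rho. \tag{10}$$

(b) By (9), $w\in C^2(I)$. At an interior point where $|p|$ is maximal, $w'=0$ and $pw''\le0$. There each of the first three terms in (7) vanishes or has the sign of $p$. Since $c>0$, (4) and (10) give $|1-\lambda^{-4}|\lesssim B(1+\lambda^{-2})$ at that point. Hence $|1-\lambda^{-2}|\lesssim B$, which proves (b).

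(c) In this part constants may depend on an upper bound for $B$. We have $w,w_t\in V$. For small $\delta_1$, both $\Gamma/w$ and $\Gamma_w$ are within $\delta_0$ of $m$, so Lemma 1 applies to both equations in (9). By (10),
$$|F|\lesssim\rho\,(B+|p_t|),\qquad |F_t|\lesssim\rho\,\big(B+|p_t|+p_t^2+|p_{tt}|\big).$$
Lemma 1 with $\gamma=1$ gives $\|w\|_{X_1}\lesssim B$. With $\gamma=\frac12$, using (4) on $p_t^2$, it gives $\|w_t\|_X\lesssim B$. Thus $\|p_t\|_\infty\lesssim B$, and now $\gamma=1$ gives $\|w_t\|_{X_1}\lesssim B$. Since $p/w$ and $p_t/w_t$ are smooth functions of $w$,
$$\|p\|_{X_1}+\|p_t\|_{X_1}\lesssim B.$$

It remains to bound $p''$ and $\rho p'''$ in $H$. Differentiating the first equation in (9) in $\xi$ gives
$$(\rho^4w'')'=\rho^2R,\qquad R=\big(\Gamma_w-(\rho^2)''\big)w'+\Gamma_\xi-F'.$$
We have $m-(\rho^2)''=O(\rho)$, and $|w|\lesssim\rho^{1/2}$ by (3). With (8) and (10), this yields
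$$|R|\lesssim\rho^{1/2}|w'|+|w|+\rho|u_t-f|+|p_t|+\rho|p_t'|,$$
so $\|\rho^{-1/2}R\|\lesssim B$.

The function $g=\rho^4w''$ is absolutely continuous on $\bar I$. It vanishes at $\pm1$ because $\rho w''\in L^2$. Hardy's inequality states that $\int_0^1x^{-7}g^2\le\frac19\int_0^1x^{-5}g'^2$ when $g(0)=0$. Applied at each endpoint, it gives $\|w''\|_H\lesssim\|\rho^{-1/2}R\|\lesssim B$. The same bound follows for $\rho w'''=R/\rho-4\rho'w''$. Finally,
$$|p''|+\rho|p'''|\lesssim(1+\rho|w'|)\big(|w''|+w'^2\big)+\rho|w'''|,$$
and $\|\rho^{1/2}w'\|_\infty\lesssim\|w'\|_V\lesssim B$ by (4). So the right side has $H$-norm $\lesssim B$. ∎

## 5. Proof of the theorem

In case (i) let $T\le1$. In case (ii) let $T=\infty$ and assume $\bar u_0=0$. This loses nothing, since the Galilean transform preserves (1) and does not increase $E_1(0)$.

### The nonlinearity

Since $J^*u_t=J^*Jp_{tt}$, the identity $2\tau=-\rho J^*(u_t-f)$ reads
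$$Mp_{tt}+p_t+Kp=N(P),\qquad P=(p,p_t), \tag{11}$$
where
$$N(p,r)=\tfrac12J^*f+r+Kp-\rho^{-1}\tau(p,r).$$

On a small ball of the algebra $X$, the function $w$ and the powers of $\lambda$ are convergent power series in $p$. Also $(\rho^2w')'=w_{ss}+\rho'w_s$. By (3) and (7), $p\mapsto\rho^{-1}\tau(p,0)$ is therefore a convergent power series from that ball into $H$. Its linear term is $(K-\Lambda)p$. Hence
$$N(p,r)=\tfrac12J^*f+\Lambda p+(1-\lambda^{-2})\,r+N_2(p),$$
where the series $N_2$ starts at second order.

Fix $\delta>0$ small, and in particular so small that $\|p\|_X\le\delta$ implies $\|p\|_\infty\le\delta_1$. On $\{\|p\|_X\le\delta\}\subset Y$, the map $N$ is smooth, and $N,dN,d^2N$ are bounded on bounded sets. For $Q\in Y$ with first component $q$,
$$\|dN(p,r)Q\|_H\lesssim\|p\|_X\|Q\|_Y+(\Lambda+\|r\|_\infty)\|q\|_H. \tag{12}$$

### The data

Let $p_k$ and $u_k$ be the initial values of $\partial_t^kp$ and $\partial_t^ku$. Put $P_0=(p_0,p_1)$, $P_1=(p_1,p_2)$ and
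$$A=E_1(0)^{1/2}+\|p_0\|_X+\|p_1\|_X.$$
In case (ii), Lemma 4(b,c) gives $A\lesssim E_1(0)^{1/2}$ for small $\varepsilon$. In case (i), $p_0=0$, so Lemma 4(c) bounds $A$ in terms of $E_1(0)$; here we enlarge $A$ so that $A\ge1$. Lemma 4(a) gives
$$G_0:=N(P_0)=Mp_2+p_1+Kp_0,\qquad G_1:=dN(P_0)P_1=\tfrac12J^*u_2+p_2+Kp_1. \tag{13}$$
In particular $\|G_0\|_H+\|G_1\|_H\lesssim A$.

### The iteration

Consider the set of $H$-valued functions
$$\mathcal G=\{G:\ [G]_2\le C_0A,\ \ G(0)=G_0,\ \ G_t(0)=G_1\}.$$
Choose $C_0$, independent of $A$ and $T$, so that $e^{-t}(G_0+t(G_0+G_1))\in\mathcal G$. The set $\mathcal G$ is closed, bounded and convex in a Hilbert space, hence weakly compact. It is therefore complete in the metric $[G-\tilde G]_0$.

Given $G\in\mathcal G$, let $q$ be the solution from Lemma 3 with forcing $G_{tt}$ and data $(p_2,u_2)$. Define $p$ by $p_{tt}=q$, $p(0)=p_0$, $p_t(0)=p_1$. Integrate the equation for $q$ twice in time, using (13). This shows that for $k=0,1,2$, the function $\partial_t^kp$ solves the problem of Lemma 3 with forcing $\partial_t^kG$ and data $(p_k,u_k)$. Consequently $P=(p,p_t)$ satisfies
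$$\sup_te^{\kappa t}\sum_{k=0}^2\big(\|\partial_t^kp\|_V+\|J\partial_t^{k+1}p\|_H\big)+[P]_2+\sup_t\big(\|P\|_Y+\|P_t\|_Y\big)\lesssim A. \tag{14}$$
The first two terms are bounded by (5). The third is bounded by integrating $P_t$ and $P_{tt}$ in time and using $e^{-\kappa t}\in L^2(0,\infty)$.

In particular $\|p_t\|_\infty\lesssim\|p_t\|_X\lesssim A$. Also $\|p\|_X\lesssim AT$ in case (i), and $\|p\|_X\lesssim A$ in case (ii). So $\|p\|_X\le\delta/2$ once $T$, respectively $\varepsilon$, is small.

Define $\mathcal TG=N(P)$. By the chain rule,
$$\partial_tN(P)=dN(P)P_t,\qquad \partial_t^2N(P)=dN(P)P_{tt}+d^2N(P)(P_t,P_t).$$
Thus $\mathcal TG$ has the initial values $G_0,G_1$. We estimate it by (12) and (14). For differences we use (12) and apply (5) to $p-\tilde p$, which has zero data.

*Case (i).* With constants depending on $A$, we have for $k\le2$
$$\|\partial_t^kN(P)\|_H\lesssim1+T\|P_{tt}\|_Y,\qquad \|N(P)-N(\tilde P)\|_H\lesssim T\|P-\tilde P\|_Y+\|p-\tilde p\|_H.$$
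Hence
$$[\mathcal TG]_2\le C(A)\,T^{1/2},\qquad [\mathcal TG-\mathcal T\tilde G]_0\le C(A)\,T^{1/2}\,[G-\tilde G]_0.$$

*Case (ii).* Here $N(0)=0$ and $\Lambda=0$, and (12) gives $\|dN\|\lesssim A$ along the segments joining $0$, $P$ and $\tilde P$. Hence
$$[\mathcal TG]_2\lesssim A[P]_2\lesssim A^2,\qquad [\mathcal TG-\mathcal T\tilde G]_0\lesssim A\,[G-\tilde G]_0.$$

For small $T$, respectively small $\varepsilon$, the map $\mathcal T$ is a contraction of $\mathcal G$. Its fixed point gives a solution $p$ of (11) satisfying (14).

### Existence, regularity and decay

Set
$$u=\bar u_0+t\bar f+Jp_t,\qquad \eta=\eta_0+\int_0^tu.$$
Then $u(0)=u_0$ and $\eta'=1+p$. The boundary conditions hold because $p,p_t\in X$. Since $\overline{u_t}=\bar f$, equation (11) says that $2\tau=\int_{-1}^\xi\rho(u_t-f)$. So (1) holds, and both identities in (8) hold at every time, with the weakly continuous representative of $u_{tt}=Jp_{ttt}$.

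By (14), each time slice is admissible. Moreover, $E_1(t)\le C(A)$ in case (i), and $E_1(t)\lesssim e^{-2\kappa t}E_1(0)$ in case (ii). Lemma 4(c) gives the same bounds for $E_2$; recall that $f=0$ in case (ii).

These bounds contain the $L^\infty_t$ assertions of (2). The continuity assertions hold because $P\in C^1_tY$, and because $p_t$ is bounded in $X_1$, so that $p$ is Lipschitz into $X_1$.

### Uniqueness

Let $(\tilde\eta,\tilde u)$ be any strong solution with the same datum. By (2) and the boundary condition, $|\tilde p_t|\lesssim\rho^{1/2}\|\tilde u''\|$ and $\tilde p_t\in L^\infty_tX$. So $\tilde p$ is continuous in $X$. By Lemma 4(a), $\tilde p$ solves (11) and $\overline{\tilde u_t}=\bar f$.

As long as $\|\tilde p\|_X\le\delta$, estimates (5) and (12) on $(0,t)$ give
$$\|(p-\tilde p)(t)\|_H+[P-\tilde P]_0\le C\delta\,[P-\tilde P]_0+C'\Big(\int_0^t\|p-\tilde p\|_H^2\Big)^{1/2}.$$
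Here $C$ depends only on $\rho$, while $C'$ depends on the two solutions and is locally bounded in $t$. We may assume that $\delta$ was fixed with $C\delta\le1$. Gronwall's inequality then gives $\tilde p=p$ for these times.

Since $\|p\|_X\le\delta/2$, the norm $\|\tilde p\|_X$ never reaches $\delta$, so $\tilde p=p$ throughout. Thus $\tilde u$ and $u$ have the same derivative and the same mean, and $(\tilde\eta,\tilde u)=(\eta,u)$. ∎
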